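\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wrho}{\widehat{\rho}}

\begin{document}

\title[Asymptotic resurgences]{An elementary proof that the asymptotic resurgences of a homogeneous ideal agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harbourne, Kettinger and Zimmitti proved that the two asymptotic resurgences of a homogeneous ideal in a polynomial ring are equal. We give a self-contained proof, about a page long, over an arbitrary field. It uses no valuations, no integral closures and no quoted containment theorem: a noncontainment is witnessed by a linear functional, and we twist that functional by Frobenius modulo a prime. We also recover their theorems on the largest and smallest values of the resurgence.
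\end{abstract}


\maketitle

\section{Introduction}

The aim of this note is to see how little is needed for the main theorem of Harbourne, Kettinger and Zimmitti \cite{HKZ}, which compares two invariants from \cite{GHVT} and was first proved with the methods of \cite{DFMS} and \cite{DD}.

Throughout, $\KK$ is any field, $N\geq1$, and $I$ is a nontrivial (i.e., nonzero and proper) homogeneous ideal of $R=\KK[\PP^N]=\KK[x_0,\ldots,x_N]$. Its symbolic powers are
$$I^{(m)}=R\cap\bigcap_{P\in{\rm Ass}(R/I)}I^mR_P.$$
Failures of the containment $I^{(m)}\subseteq I^r$, for positive integers $m$ and $r$, are measured by the {\it resurgence} of Bocci and Harbourne \cite{BH},
$$\rho(I)=\sup\Big\{\frac mr: I^{(m)}\not\subseteq I^r\Big\}.$$
Guardo, Harbourne and Van Tuyl \cite{GHVT} gave two ways to discount small exponents. One keeps only the failures that persist under scaling:
$$\wrho(I)=\sup\Big\{\frac mr: I^{(mt)}\not\subseteq I^{rt}\text{ for all }t\gg0\Big\}.$$
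The other keeps all failures with large exponents:
$$\rho'(I)=\lim_{t\to\infty}\rho(I,t),\qquad
\rho(I,t)=\sup\Big\{\frac mr: I^{(m)}\not\subseteq I^r,\ m\geq t,\ r\geq t\Big\}.$$

The theorem in question, \cite[Theorem 2.2]{HKZ}, says that $\wrho(I)=\rho'(I)$. We prove it from the definitions as Theorem \ref{MT1}. The inequality found along the way also gives the two companion theorems of \cite{HKZ} on extreme values (Theorems \ref{MT2} and \ref{MT3}); for these we use some standard results, stated where they are needed. We end with a comment on a conjecture of Grifo, an example and a question.

\subsection{Background}

The proof in \cite{HKZ} rests on an inequality of DiPasquale and Drabkin \cite{DD}: if $I^{(m)}\not\subseteq I^r$, then $m/(r+N)<\wrho(I)$. That inequality combines the Brian\c{c}on-Skoda Theorem with \cite[Lemma 4.12]{DFMS}, which in turn depends on the formula for $\wrho(I)$ in terms of Rees valuations \cite[Theorem 4.10]{DFMS}. H\`a, Kumar, Nguyen and Nguyen \cite{HKNN} later extended the theorem to graded families of ideals, using Rees valuations and finiteness of integral closure; see also \cite[\S3.2]{DNS}.

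We show instead that a single polynomial and its powers suffice. If $I$ has $n$ generators, then
\begin{equation}\label{key}
f\notin I^r\quad\Longrightarrow\quad f^t\notin I^{(r+n)t}\ \text{ for all }t\geq1.
\end{equation}
The statement \eqref{key} is not new. It is a weak consequence of the Brian\c{c}on-Skoda containment $\overline{I^{r+n-1}}\subseteq I^r$ \cite{LS}, where the bar denotes integral closure. The idea of proving such a statement by reduction modulo $p$ and a pigeonhole count on Frobenius powers is due to Hochster and Huneke \cite{HH1}. (See \cite{Sch} for a variant using ultraproducts, and \cite{Sz} for an elementary analytic proof.)

Our simplification has two parts. First, \eqref{key} applies directly to the definition of $\wrho(I)$, so valuations and integral closures drop out. Second, \eqref{key} can be proved outright by recording the condition $f\notin I^r$ in one linear functional. This takes the place of tight closure, of flatness of Frobenius, and of the generic freeness ordinarily used to preserve a nonmembership modulo $p$. We get the constant $n$ where \cite{DD} has $N$, but the constant disappears in the limit.

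\section{Main results}

We start with a standard fact, whose proof we include for completeness.

\begin{lemma}\label{prime}
If $A$ is a finitely generated subring of a field, then $pA\neq A$ for some prime number $p$.
\end{lemma}

\begin{proof}
In positive characteristic, take $p$ to be the characteristic. Otherwise the fraction field of $A$ has a finite basis over a rational function field $\QQ(z)=\QQ(z_1,\ldots,z_k)$, $k\geq0$, and multiplication by an element of $A$ is given by a matrix over $\QQ(z)$. Let $0\neq D\in\ZZ[z]$ be a common denominator for the matrices of the generators of $A$. Then every element of $A$ has a matrix with entries in $\ZZ[z,1/D]$. If $p$ is a prime not dividing $D$, then $1/p\notin\ZZ[z,1/D]$, so $1/p\notin A$.
\end{proof}

\begin{proposition}\label{powers}
Let $I=(g_1,\ldots,g_n)\subset R$ be a nontrivial homogeneous ideal and let $r\geq1$. If $f\in R$ and $f\notin I^r$, then $f^t\notin I^{(r+n)t}$ for all $t\geq1$.
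\end{proposition}

\begin{proof}
Some homogeneous component of $f$, say of degree $d$, lies outside the homogeneous ideal $I^r$. Hence there is a $\KK$-linear map $\lambda:R\to\KK$, vanishing in all degrees other than $d$, with
$$\lambda(f)=1\quad\text{and}\quad\lambda(I^r)=0.$$
Suppose that $f^t\in I^{(r+n)t}$. Write $f^t=\sum_e c_eg_1^{e_1}\cdots g_n^{e_n}$ with $c_e\in R$ and $\sum_i e_i=(r+n)t$. Let $A\subseteq\KK$ be the ring generated by the coefficients of $f$, the $g_i$ and the $c_e$, together with the values of $\lambda$ on the monomials of degree $d$. Put $S=A[x_0,\ldots,x_N]$ and $J=(g_1,\ldots,g_n)S$, so that $f^t\in J^{(r+n)t}$ and $\lambda(S)\subseteq A$. By Lemma \ref{prime} there is a prime $p$ with $A/pA\neq0$. Fix a power $q$ of $p$ with $q\geq(r+n)t$.

Define an $A$-linear map $\Lambda:S\to A/pA$ by setting $\Lambda(\mu^q)=\lambda(\mu)^q$ for each monomial $\mu$, and $\Lambda(\nu)=0$ for each monomial $\nu$ which is not a $q$th power. Taking $q$th powers is additive modulo $p$, so for every $u\in S$ and every monomial $\nu$ we have, in $A/pA$,
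$$\Lambda(\nu u^q)=
\begin{cases}
\lambda(\mu u)^q&\text{if $\nu=\mu^q$ for a monomial $\mu$,}\\
0&\text{otherwise.}
\end{cases}$$
Thus $\Lambda(f^q)=1$, while $\Lambda$ kills every multiple of $u^q$ whenever $u\in J^r$.

On the other hand, $f^q$ is a multiple of $(f^t)^{\lfloor q/t\rfloor}$, and
$$(r+n)t\lfloor q/t\rfloor>(r+n)(q-t)\geq(r+n-1)q.$$
So $f^q$ is an $S$-linear combination of products $g_1^{e_1}\cdots g_n^{e_n}$ with $\sum_i e_i=(r+n-1)q$. Each such product is a multiple of $u^q$ for $u=\prod_i g_i^{\lfloor e_i/q\rfloor}$, and $u\in J^r$ because
$$\sum_i\lfloor e_i/q\rfloor>\sum_i(e_i/q-1)=r-1.$$
Therefore $\Lambda(f^q)=0$, a contradiction.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.2]{HKZ}}]\label{MT1}
Every nontrivial homogeneous ideal $I\subset\KK[\PP^N]$ satisfies $\wrho(I)=\rho'(I)$. More precisely, if $I$ has $n$ generators, then for all $t\geq1$
$$\wrho(I)\leq\rho(I,t)\leq\Big(1+\frac nt\Big)\wrho(I).$$
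\end{theorem}

\begin{proof}
If $I^{(ms)}\not\subseteq I^{rs}$ for all $s\gg0$, then choosing such an $s\geq t$ gives $m/r\leq\rho(I,t)$. This proves the first inequality.

For the second, let $f\in I^{(m)}\setminus I^r$. For every $s\geq1$ we have $f^s\in I^{(ms)}$ by the definition of symbolic powers, and $f^s\notin I^{(r+n)s}$ by Proposition \ref{powers}. Hence $m/(r+n)$ is one of the ratios defining $\wrho(I)$. In other words,
\begin{equation}\label{bound}
I^{(m)}\not\subseteq I^r\quad\Longrightarrow\quad m\leq(r+n)\wrho(I).
\end{equation}
When $r\geq t$ this gives $m/r\leq(1+n/t)\wrho(I)$, as required. Now let $t\to\infty$.
\end{proof}

This completes the proof of the main theorem. The rest of the section applies \eqref{bound} to extreme values.

Let $h_I$ be the smaller of $N$ and the largest height of an associated prime of $I$. The containment theorem of \cite{ELS,HH2} says that $I^{(h_Ir)}\subseteq I^r$ for all $r\geq1$. Also, comparing least degrees shows that $I^{mt}\not\subseteq I^{rt}$ when $m<r$. Thus
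\begin{equation}\label{range}
1\leq\wrho(I)\leq\rho(I)\leq h_I.
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem 2.3]{HKZ}}]\label{MT2}
If $I\subset\KK[\PP^N]$ is a nontrivial homogeneous ideal with $n$ generators, then
$$\wrho(I)\leq\rho(I)\leq h_I-\frac{h_I-\wrho(I)}{1+n\wrho(I)}.$$
In particular, the conditions $\wrho(I)<h_I$ and $\rho(I)<h_I$ are equivalent.
\end{theorem}

\begin{proof}
If $I^{(m)}\not\subseteq I^r$, then $m+1\leq h_Ir$ by the containment theorem. Multiply this by $n\wrho(I)$ and add the inequality in \eqref{bound} to get $m(1+n\wrho(I))\leq r\wrho(I)(1+nh_I)$. This rearranges to the stated upper bound for $m/r$.
\end{proof}

For the smallest value, consider a fat point scheme $Z=m_1p_1+\cdots+m_sp_s$, where the $p_i$ are distinct $\KK$-points of $\PP^N$ and $s,m_i\geq1$. Its ideal $I=I(Z)=\bigcap_iI(p_i)^{m_i}$ has the integrally closed symbolic powers $I^{(m)}=\bigcap_iI(p_i)^{mm_i}$. Let $M=(x_0,\ldots,x_N)$ and $G=\bigoplus_{r\geq0}I^r/I^{r+1}$, a ring of dimension $N+1$. The analytic spread $\ell(I)=\dim G/MG$ is at least the height $N$ of $I$, and if $\KK$ is infinite, then $I_M$ has a reduction with $\ell(I)$ generators \cite[Chapters 5 and 8]{SH}.

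In the next theorem our contribution is the step (c) $\Rightarrow$ (d), for which \cite{HKZ} appeals to \cite{DFMS}. The other steps follow \cite{HKZ}, with the classical arguments written out.

\begin{theorem}[{\cite[Theorem 2.4]{HKZ}}]\label{MT3}
For $I=I(Z)$ as above, we have {\rm (a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d) $\Rightarrow$ (e)}, where:
\begin{enumerate}
\item[(a)] $I^{(m)}=I^m$ for all $m\geq1$;
\item[(b)] $\rho(I)=1$;
\item[(c)] $\wrho(I)=1$;
\item[(d)] $I^{(m)}=\overline{I^m}$ for all $m\geq1$;
\item[(e)] $\ell(I)=N$.
\end{enumerate}
When $Z$ is reduced or $N=1$, all five hold exactly when $I$ is a complete intersection, and any one of them implies the others.
\end{theorem}

\begin{proof}
The first two implications follow from \eqref{range} and the definition of $\rho(I)$.

Assume (c). By \eqref{bound}, $I^{(m)}\subseteq I^{m-n-1}$ for $m>n+1$. Hence any nonzero $c\in I^{n+1}$ multiplies $\bigoplus_mI^{(m)}y^m$ into the Noetherian ring $\bigoplus_mI^my^m$. The former ring is therefore finite, hence integral, over the latter. This gives $I^{(m)}\subseteq\overline{I^m}$, and (d) follows since $I^{(m)}$ is integrally closed.

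Assume (d), and choose $w\in M$ lying in no $I(p_i)$. If $f\in I^r$ and $w^jf\in I^{r+1}$, then $f\in I^{(r+1)}=\overline{I^{r+1}}$, and an equation of integral dependence of degree $k$ gives $f^k\in I^{rk+1}$. So every element of $G$ killed by a power of $w$ is nilpotent. It follows that $w$ lies in no minimal prime of $G$. Thus $\ell(I)\leq\dim G/wG\leq N$, which gives (e).

Assume (e), with $Z$ reduced; here the argument is that of Cowsik and Nori \cite{CN}. After extending $\KK$, we may take a reduction $B$ of $I_M$ with $N$ generators. It has height $N$, so it is unmixed, and its associated primes come from the ideals $P=I(p_i)$. For each such $P$, the ideal $B_P$ is a reduction of the maximal ideal $I_P$ of the regular local ring $R_P$. Its generators therefore give a linear system of parameters in the polynomial ring ${\rm gr}(R_P)$, so they span $I_P/I_P^2$, and $B_P=I_P$. Hence $B=I_M$, and the homogeneous ideal $I$ is a complete intersection.

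If $N=1$, then $I$ is principal, so again it is a complete intersection. Finally, powers of a complete intersection are unmixed \cite[Appendix 6, Lemma 5]{ZS}, so complete intersections satisfy (a).
\end{proof}

\section{Grifo's Conjecture}

Grifo \cite{G} conjectured that a radical ideal satisfies $I^{(h_Ir-h_I+1)}\subseteq I^r$ for all large $r$. A proof appears in a recent preprint of Bisui, H\`a and Mahato \cite{BHM}. That the containment follows from $\wrho(I)<h_I$ was shown in \cite[Proposition 2.11]{GHM} and again in \cite[\S3]{HKZ}. This implication can be read off from \eqref{bound}, with an explicit threshold: if $I$ has $n$ generators and $\wrho(I)<h_I$, then
$$I^{(h_Ir-h_I+1)}\subseteq I^r\quad\text{for all}\quad r>\frac{n\wrho(I)+h_I-1}{h_I-\wrho(I)},$$
since these are the $r$ for which $h_Ir-h_I+1>(r+n)\wrho(I)$.

\section{Examples and questions}

\begin{example}
A variant of \cite[Example 4.5]{HKZ} shows that Proposition \ref{powers} loses little. Let $n=N+1$ and $I=(x_0^n,\ldots,x_N^n)$. The monomial $f=x_0^{n(r-1)}(x_0\cdots x_N)^{n-1}$ is not in $I^r$, but $f^n\in I^{(r+n-2)n}$. So $r+n$ cannot be replaced by $r+n-2$. The full Brian\c{c}on-Skoda Theorem allows $r+n-1$.
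\end{example}

\begin{remark}
Proposition \ref{powers}, and with it Theorem \ref{MT1}, extends to nonhomogeneous ideals. Suppose $f^t\in I^{(r+n)t}$. Homogenize $f$ and the $g_i$ with a new variable $z$, obtaining a form $F$ and an $n$-generated homogeneous ideal $H\subset R[z]$. Then $(z^kF)^t\in H^{(r+n)t}$ for large $k$, so $z^kF\in H^r$ by the proposition. Setting $z=1$ gives $f\in I^r$.
\end{remark}

\begin{question}
In characteristic $0$, is there a comparably short self-contained proof of Theorem \ref{MT1} which avoids reduction modulo a prime?
\end{question}

\end{document}
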